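# A short proof of Hanihara's theorem on Yoneda categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara proved that the Yoneda category of a finite dimensional algebra $\Lambda$ is coherent and 1-Gorenstein, and that its singularity category is $\mathrm D^b(\operatorname{mod}(\underline{\operatorname{mod}}\,\Lambda))$. We show that the equivalence comes from an exact functor between abelian categories. In the representation-finite case, this functor is induction from the Auslander algebra to the Yoneda algebra. All three assertions then follow from the long exact Ext sequence and one filtration. The proof works for every essentially small abelian category with enough injectives.

## 1. Introduction

A *module* over an additive category $\mathcal C$ is a contravariant additive functor to abelian groups. We write $\operatorname{Mod}\mathcal C$ for the category of modules and $\operatorname{mod}\mathcal C$ for the finitely presented ones.

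The category $\mathcal C$ is *coherent* if it has weak kernels and weak cokernels. It is *1-Gorenstein* if, in addition, the representable modules have injective dimension at most 1 in $\operatorname{mod}\mathcal C$ and in $\operatorname{mod}\mathcal C^{\rm op}$. If $\mathcal C$ has weak kernels, its *singularity category* $\mathrm D_{\rm sg}(\mathcal C)$ is the quotient of $\mathrm D^b(\operatorname{mod}\mathcal C)$ by the bounded complexes of projectives. We write $\operatorname{CM}\mathcal C$ for the category of $M\in\operatorname{mod}\mathcal C$ such that $\operatorname{Ext}^{>0}(M,P)=0$ for all representable $P$.

Let $\mathcal A$ be an essentially small abelian category. Its *Yoneda category* $\mathcal Y(\mathcal A)$ is the full subcategory of $\mathrm D^b(\mathcal A)$ formed by the finite direct sums of objects $A[j]$, with $A\in\mathcal A$ and $j\in\mathbb Z$. For $\mathcal A=\operatorname{mod}\Lambda$ it is closed under summands, by the Krull–Schmidt theorem.

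**Theorem A** (Hanihara [H, Theorems 1.3, 1.5, 1.6]). *Let $\Lambda$ be a finite dimensional algebra over a field $k$, and let $\mathcal Y=\mathcal Y(\operatorname{mod}\Lambda)$. Then $\mathcal Y$ is coherent and 1-Gorenstein, and there are triangle equivalences*
$$\mathrm D^b(\operatorname{mod}(\underline{\operatorname{mod}}\,\Lambda))\simeq \mathrm D_{\rm sg}(\mathcal Y)\simeq\underline{\operatorname{CM}}\,\mathcal Y .$$

*In particular, suppose that $\operatorname{mod}\Lambda$ has an additive generator $U$, which we take to be basic. Put $\Gamma=\bigoplus_{i\ge0}\operatorname{Ext}^i_\Lambda(U,U)$ and $\underline\Gamma=\underline{\operatorname{End}}_\Lambda(U)$. Then $\Gamma$ is graded coherent and 1-Gorenstein, and there is a triangle equivalence $\mathrm D^b(\operatorname{mod}\underline\Gamma)\simeq\mathrm D^{\mathbb Z}_{\rm sg}(\Gamma)$ with*
$$\underline\Gamma\mapsto \operatorname{RHom}_\Gamma(\Gamma_0,\Gamma)[-1],\qquad D\underline\Gamma\mapsto\Gamma_0,$$
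*where $D=\operatorname{Hom}_k(-,k)$.*

### Previous proofs

For hereditary $\Lambda$, the equivalence is due to Kimura [K]; see also Iyama–Oppermann [IO]. Yoneda categories are studied further in [BHMPT] and [H2]. The only proof of the general theorem that I know is the original one, which has three parts.

1. Coherence is proved by constructing $\mathcal Y$-approximations of arbitrary complexes.
2. The Gorenstein property is deduced from these approximations and the Auslander–Bridger sequence.
3. A bounded t-structure on $\underline{\operatorname{CM}}\,\mathcal Y$ is constructed, using minimal triangles, a $3\times3$ diagram and Wakamatsu's lemma. Its heart is identified. The equivalence is then obtained as a realization functor, whose existence is proved with filtered derived categories of dg categories.

For finite global dimension, [H] also gives a proof by tilting theory.

### What is new

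The *defect* of a short exact sequence $0\to A\to B\to C\to0$ in $\mathcal A$ is the cokernel of $\mathcal A(-,B)\to\mathcal A(-,C)$. Defects form an abelian category $\operatorname{eff}\mathcal A\subset\operatorname{mod}\mathcal A$. Put $\mathcal Y=\mathcal Y(\mathcal A)$, and let
$$T\colon\operatorname{mod}\mathcal A\to\operatorname{mod}\mathcal Y$$
be induction along $\mathcal A\subset\mathcal Y$. This is the cokernel-preserving functor that sends $\mathcal A(-,A)$ to $\mathcal Y(-,A)$.

**Theorem B.** *Let $\mathcal A$ be an essentially small abelian category with enough injectives.*

1. *$\mathcal Y$ has weak kernels.*
2. *Representable $\mathcal Y$-modules have injective dimension at most 1 in $\operatorname{mod}\mathcal Y$.*
3. *$T$ is exact on $\operatorname{eff}\mathcal A$, and applying it termwise gives a triangle equivalence*
$$\Phi\colon \mathrm D^b(\operatorname{eff}\mathcal A)\xrightarrow{\ \sim\ }\mathrm D_{\rm sg}(\mathcal Y).$$
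*Moreover, $\mathrm D_{\rm sg}(\mathcal Y)$ is canonically equivalent to the stable category of Gorenstein projective $\mathcal Y$-modules.*

Theorem B needs no base field, no Krull–Schmidt property and no projectives in $\mathcal A$. For example, it applies to $(\operatorname{mod}R)^{\rm op}$ for every coherent ring $R$. Theorem A follows by applying it to $\operatorname{mod}\Lambda$ and its opposite (Section 5).

The simplification rests on two observations.

- **$T$ is exact on defects.** So the functor $\Phi$ exists from the start, and no t-structure, realization functor, dg category or tilting theorem is needed.
- **Every finitely presented $\mathcal Y$-module agrees in high degrees with a degree shift of some $TF$, where $F$ is a defect.** This gives one finite filtration that proves coherence, the Gorenstein property and the density of $\Phi$, regardless of global dimension.

Several ingredients come from [H, Section 3]: the complex (4) below, the degree zero modules $h_A$ and their description in Lemma 1(b), and the use of the degree filtration when the global dimension is finite (compare Yamaura [Y]). The dimension shifting in Section 4 is the usual effaceability argument, as in [BBD, §3.1]. No result of [H] is assumed.

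## 2. Standard facts and notation

In Sections 2–4, $\mathcal A$ is as in Theorem B.

### Finitely presented functors

The following facts are classical [A, F]. For an essentially small additive category $\mathcal C$, the subcategory $\operatorname{mod}\mathcal C\subset\operatorname{Mod}\mathcal C$ is closed under cokernels and extensions. An additive functor from $\mathcal C$ to an abelian category extends, uniquely up to isomorphism, to a cokernel-preserving functor on $\operatorname{mod}\mathcal C$.

The category $\mathcal C$ has weak kernels exactly when every morphism of representable modules has a finitely generated kernel. In that case $\operatorname{mod}\mathcal C$ is also closed under kernels. It is then abelian with enough projectives, namely the summands of representable modules.

Write $h_A=\mathcal A(-,A)$. Every $F\in\operatorname{mod}\mathcal A$ has a projective resolution
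$$0\to h_A\to h_B\to h_C\to F\to0 \tag{1}$$
with $0\to A\to B\to C$ exact. The defects are those $F$ for which $B\to C$ is an epimorphism. They form a Serre subcategory of $\operatorname{mod}\mathcal A$, because they are the kernel of Auslander's exact functor $\operatorname{mod}\mathcal A\to\mathcal A$, $h_A\mapsto A$.

Put $E_W=\operatorname{Ext}^1_{\mathcal A}(-,W)$. This is the defect of any sequence $0\to W\to I\to I/W\to0$ with $I$ injective. Let $F$ be the defect of $0\to A\to B\to C\to 0$. The connecting map embeds $F$ in $E_A$. By (1), $\operatorname{Ext}^1(F,E_W)$ is the homology of
$$E_W(C)\to E_W(B)\to E_W(A),$$
which is zero. Thus **each $E_W$ is injective in $\operatorname{eff}\mathcal A$, and every defect embeds in one of them.**

### Buchweitz's embedding

An exact complex $K$ of finitely generated projective $\mathcal C$-modules is *totally acyclic* if $\operatorname{Hom}(K,P)$ is exact for every representable $P$. The images of its differentials are called *Gorenstein projective*. Such a module $M$ is finitely presented and satisfies $\operatorname{Ext}^{>0}(M,P)=0$.

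Suppose that $\mathcal C$ has weak kernels. Then the Gorenstein projective modules form a Frobenius category, and the natural functor from its stable category,
$$\underline{\operatorname{GP}}\,\mathcal C\to\mathrm D_{\rm sg}(\mathcal C),$$
is a fully faithful triangle functor. This is due to Buchweitz [B]; see [C] for arbitrary abelian categories with enough projectives. It is also used in [H].

Consequently, if $K$ is totally acyclic, $M=\operatorname{Coker}(K^{-1}\to K^0)$ and $N$ is Gorenstein projective, then
$$\operatorname{Hom}_{\rm sg}(M,N[n])\cong H^n\operatorname{Hom}(K,N)\qquad(n\in\mathbb Z). \tag{2}$$
Indeed, the $n$-cocycles are the maps to $N$ from $\operatorname{Coker}(K^{-n-1}\to K^{-n})$, which is $M[-n]$ in $\mathrm D_{\rm sg}(\mathcal C)$. The coboundaries are the maps that factor through a projective. For $n=0$, the isomorphism (2) sends the image of a module map $M\to N$ to the class of $K^0\to M\to N$.

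### The grading

A $\mathcal Y$-module $M$ has components $M_i\in\operatorname{Mod}\mathcal A$ and degree shifts $M(j)$, given by
$$M_i(W)=M(W[-i]),\qquad M(j)=M\circ[-j].$$
Thus $M(j)_i=M_{i+j}$. Exactness can be checked on components.

Since negative Ext groups vanish, the components of degree at least $n$ form a submodule $M_{\ge n}$. The functor $M\mapsto M_{\geq n}$ is exact. **We identify $\mathcal A$-modules with $\mathcal Y$-modules concentrated in degree 0.**

For $A\in\mathcal A$ put $P_A=\mathcal Y(-,A)$. Then
$$(P_A)_i=\operatorname{Ext}^i_{\mathcal A}(-,A),\qquad P_A(j)=\mathcal Y(-,A[j]).$$
The representable $\mathcal Y$-modules are the finite sums of the $P_A(j)$. If $I$ is injective, then $P_I=h_I$.

By definition $Th_A=P_A$. For $F\in\operatorname{mod}\mathcal A$ and $N\in\operatorname{Mod}\mathcal Y$ we have
$$(TF)_i=0\ \ (i<0),\qquad (TF)_0=F,\qquad \operatorname{Hom}(TF,N)\xrightarrow{\ \sim\ }\operatorname{Hom}(F,N_0), \tag{3}$$
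where the last map takes the degree zero component. These statements hold for $F=h_A$ by Yoneda's lemma, and follow in general from a presentation of $F$. In particular, **$T$ is fully faithful.**

## 3. Two lemmas

A short exact sequence $\xi\colon 0\to A\to B\to C\to0$ gives a triangle in $\mathrm D^b(\mathcal A)$ with terms in $\mathcal Y$. It therefore gives a complex
$$K_\xi\colon\quad\cdots\to P_C(-1)\to P_A\to P_B\to P_C\to P_A(1)\to P_B(1)\to\cdots, \tag{4}$$
in which we put $P_C$ in position 0.

This complex is exact by the long exact sequences of $\operatorname{Ext}^*(W,-)$. The complex $\operatorname{Hom}(K_\xi,P_W(j))$ is exact by the long exact sequence of $\operatorname{Ext}^*(-,W)$. So $K_\xi$ is totally acyclic.

**Lemma 1.**

(a) *If $F$ is the defect of $\xi$, then $TF=\operatorname{Coker}(K_\xi^{-1}\to K_\xi^0)$, so $TF$ is Gorenstein projective. The functor $T\colon\operatorname{eff}\mathcal A\to\operatorname{Mod}\mathcal Y$ is exact.*

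(b) *Let $A\to I$ be a monomorphism with $I$ injective. Then the image of $P_A\to P_I$ is $h_A$. Both $h_A$ and $P_I/h_A$ are Gorenstein projective.*

(c) *For $A\in\mathcal A$ and $n\ge1$, there is a defect $F$ with $P_A(n)_{\ge0}\cong TF$.*

*Proof.* (a) Applying $T$ to the projective resolution (1) gives the complex $P_A\to P_B\to P_C$. Its cokernel is $TF$. It is exact at $P_B$, so the left derived functor $L_1T$ vanishes on defects. Hence the right exact functor $T$ is exact on $\operatorname{eff}\mathcal A$.

(b) The module $P_I$ is concentrated in degree 0, and $P_A\to P_I$ is injective in degree 0. So this map has image $h_A$ and kernel $(P_A)_{\ge1}$. It is a differential of the complex (4) for $0\to A\to I\to I/A\to0$. Hence its image and cokernel are Gorenstein projective.

(c) We use the same complex. For $n=1$, part (a) and exactness give
$$TE_A\cong\operatorname{Ker}\bigl(P_A(1)\to P_I(1)\bigr)=P_A(1)_{\ge0}.$$
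For $n\ge2$, the outer terms of the exact sequence
$$P_I(n-1)\to P_{I/A}(n-1)\to P_A(n)\to P_I(n)$$
vanish in degrees $\ge0$. So $P_A(n)_{\ge0}\cong P_{I/A}(n-1)_{\ge0}$, and we conclude by induction on $n$. ∎

**Lemma 2.** *Let $M$ be the kernel or the cokernel of a morphism $f\colon P\to Q$ of representable $\mathcal Y$-modules. Then $M$ has a finite filtration in which each factor is a degree shift either of $TF$ with $F\in\operatorname{eff}\mathcal A$, or of some $H\in\operatorname{mod}\mathcal A$.*

*Proof.* By Lemma 1(c), for large $n$ there are defects $F',F''$ with
$$P(n)_{\ge0}\cong TF',\qquad Q(n)_{\ge0}\cong TF''.$$
Since $T$ is full, $f(n)_{\ge0}$ corresponds to $Tg$ for some $g\colon F'\to F''$. Truncation is exact, and $T$ is exact on defects. Hence $M_{\ge n}\cong (TF)(-n)$, where the defect $F$ is the kernel or the cokernel of $g$, respectively.

The components of $P$ and $Q$ lie in $\operatorname{mod}\mathcal A$, by Lemma 1(c) and (3). They vanish in sufficiently low degrees. Both properties pass to $M$, because $\operatorname{mod}\mathcal A$ is closed under kernels and cokernels. The submodules $M_{\ge i}$ for $i\le n$ therefore give the required filtration. ∎

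## 4. Proof of Theorem B

### Weak kernels

By Lemma 1(b), each $h_A$ is finitely presented over $\mathcal Y$. By (1), so is each $H\in\operatorname{mod}\mathcal A$. The modules $TF$ are finitely presented by construction. Lemma 2 now shows that every morphism of representable $\mathcal Y$-modules has a finitely presented kernel. This proves part 1.

### Injective dimension

We must show that $\operatorname{Ext}^2_{\mathcal Y}(M,P)=0$ for all $M\in\operatorname{mod}\mathcal Y$ and all representable $P$. This holds when $M=TF$ for a defect $F$, by Lemma 1(a). By Lemma 2, it remains to treat $M=H\in\operatorname{mod}\mathcal A$.

Take a resolution $0\to h_A\to h_B\to h_C\to H\to0$ as in (1). By Lemma 1(b), $\operatorname{Ext}_{\mathcal Y}^{>0}(-,P)$ vanishes on $h_A$, $h_B$ and $h_C$. Hence
$$\operatorname{Ext}^2_{\mathcal Y}(H,P)=\operatorname{Coker}\bigl(\operatorname{Hom}(h_B,P)\to\operatorname{Hom}(h_A,P)\bigr).$$
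Embed $B$ in an injective object $I$, so that $h_A\subset h_B\subset P_I$. Lemma 1(b) gives $\operatorname{Ext}^1_{\mathcal Y}(P_I/h_A,P)=0$. So every map $h_A\to P$ extends to $P_I$, and in particular to $h_B$. This proves part 2.

### The functor $\Phi$ is fully faithful

By Lemma 1(a), $T$ induces a triangle functor
$$\Phi\colon\mathrm D^b(\operatorname{eff}\mathcal A)\to\mathrm D^b(\operatorname{mod}\mathcal Y)\to\mathrm D_{\rm sg}(\mathcal Y).$$
By (4) and Lemma 1, $(TF)(-1)$ is a third syzygy of $TF$ for every defect $F$, and $h_W$ is a second syzygy of $TE_W$. So in $\mathrm D_{\rm sg}(\mathcal Y)$ we have
$$(TF)(j)\cong TF[3j],\qquad h_W(j)\cong TE_W[3j-2]\qquad(j\in\mathbb Z). \tag{5}$$

The defects generate $\mathrm D^b(\operatorname{eff}\mathcal A)$ as a triangulated category. By the five lemma, it suffices to show that the maps
$$\varphi^n_{F,G}\colon\operatorname{Hom}_{\mathrm D^b(\operatorname{eff}\mathcal A)}(F,G[n])\to\operatorname{Hom}_{\rm sg}(TF,TG[n])$$
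are bijective for all defects $F,G$ and all $n\in\mathbb Z$.

Let $F$ be the defect of $0\to A\to B\to C\to0$, and let $N$ be Gorenstein projective. By (2) and Yoneda's lemma, $\operatorname{Hom}_{\rm sg}(TF,N[n])$ is the $n$-th cohomology of
$$\cdots\to N_{-1}(A)\to N_0(C)\to N_0(B)\to N_0(A)\to N_1(C)\to\cdots, \tag{6}$$
where the component $N_i$ occupies positions $3i$, $3i+1$ and $3i+2$.

*The case $n\le0$.* Take $N=TG$. By (3), the complex (6) vanishes in negative positions. So both sides of $\varphi^n_{F,G}$ are zero for $n<0$. There are also no nonzero coboundaries in position 0, so
$$\operatorname{Hom}_{\rm sg}(TF,TG)=\operatorname{Hom}_{\mathcal Y}(TF,TG).$$
Since $T$ is fully faithful, $\varphi^0_{F,G}$ is bijective.

*The case $n\geq1$.* Take $N=h_W$. Then (6) vanishes beyond position 2, so (5) gives
$$\operatorname{Hom}_{\rm sg}(TF,TE_W[n])\cong\operatorname{Hom}_{\rm sg}(TF,h_W[n+2])=0.$$
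Also $\operatorname{Hom}(F,E_W[n])=0$, because $E_W$ is injective in $\operatorname{eff}\mathcal A$.

Now choose an exact sequence of defects $0\to G\to E_W\to G'\to0$. The two vanishing statements give a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
\operatorname{Hom}(F,E_W[n-1])&\to&\operatorname{Hom}(F,G'[n-1])&\to&\operatorname{Hom}(F,G[n])&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
\operatorname{Hom}_{\rm sg}(TF,TE_W[n-1])&\to&\operatorname{Hom}_{\rm sg}(TF,TG'[n-1])&\to&\operatorname{Hom}_{\rm sg}(TF,TG[n])&\to&0.
\end{array}$$
By induction on $n$, the first two vertical maps are bijective. Hence so is the third.

### The functor $\Phi$ is dense

Let $\mathcal S\subset\mathrm D_{\rm sg}(\mathcal Y)$ be a full triangulated subcategory, closed under isomorphisms, that contains $TF$ for every defect $F$. By (5), it contains every $(TF)(j)$ and every $h_W(j)$. By (1), it contains $H(j)$ for every $H\in\operatorname{mod}\mathcal A$. By Lemma 2, it contains all of $\operatorname{mod}\mathcal Y$. Thus $\mathcal S=\mathrm D_{\rm sg}(\mathcal Y)$.

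The essential image of a fully faithful triangle functor is a triangulated subcategory. So we may take for $\mathcal S$ the essential image of $\Phi$. By Lemma 1(a), we may also take the essential image of $\underline{\operatorname{GP}}\,\mathcal Y\to\mathrm D_{\rm sg}(\mathcal Y)$. Both functors are therefore equivalences. This proves Theorem B. ∎

## 5. Proof of Theorem A

It remains to translate Theorem B into the language of [H]. Let $\mathcal A=\operatorname{mod}\Lambda$. Write $(-)^*$ for the dual $M^*(Y)=\operatorname{Hom}(M,\mathcal Y(-,Y))$ of a $\mathcal Y$-module, and likewise for $\mathcal Y^{\rm op}$-modules.

**Coherence and the Gorenstein property.** Both $\mathcal A$ and $\mathcal A^{\rm op}$ have enough injectives, and $\mathcal Y(\mathcal A^{\rm op})\simeq\mathcal Y^{\rm op}$. By Theorem B, $\mathcal Y$ is coherent and 1-Gorenstein.

**The target of $\Phi$.** As for Gorenstein rings, $\operatorname{CM}\mathcal Y$ consists exactly of the Gorenstein projective modules. We recall the proof of the nontrivial inclusion.

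Let $M\in\operatorname{CM}\mathcal Y$, and let $P^\bullet\to M$ be a resolution by representable modules. Then
$$0\to M^*\to (P^0)^*\to(P^{-1})^*\to\cdots$$
is exact. Its cycles are finitely presented submodules of projectives, so they lie in $\operatorname{CM}\mathcal Y^{\rm op}$ by the 1-Gorenstein property. Dualizing again therefore preserves exactness. Hence $M\cong M^{**}$ and $M^*\in\operatorname{CM}\mathcal Y^{\rm op}$. Splicing $P^\bullet$ with the dual of a projective resolution of $M^*$ gives a totally acyclic complex, so $M$ is Gorenstein projective.

**The source of $\Phi$.** The defect of $0\to A\to B\to C\to0$ equals the cokernel of
$$\underline{\operatorname{Hom}}(-,B)\to\underline{\operatorname{Hom}}(-,C),$$
because maps to $C$ that factor through a projective lift to $B$. Conversely, taking $B$ projective shows that $\underline{\operatorname{Hom}}(-,C)$ is a defect, and defects are closed under cokernels. Hence
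$$\operatorname{eff}\mathcal A=\operatorname{mod}(\underline{\operatorname{mod}}\,\Lambda).$$
Theorem B now gives the equivalences in the first part of Theorem A.

**The images of projectives and injectives.** To match the normalization in [H], put $\Psi=\Phi[-2]$. By (5),
$$\Psi(E_W)\cong h_W. \tag{7}$$

Let $h^C$ be the $\mathcal Y^{\rm op}$-module $\mathcal A(C,-)$, concentrated in degree 0. Choose $0\to A\to B\to C\to0$ with $B$ projective. Its defect is $F=\underline{\operatorname{Hom}}(-,C)$. By Lemma 1(b) for $\mathcal A^{\rm op}$, the module $h^C$ is Gorenstein projective, so its derived dual is $(h^C)^*$. By the same lemma,
$$h^C=\operatorname{Im}\bigl(\mathcal Y(C,-)\to\mathcal Y(B,-)\bigr)=\operatorname{Coker}\bigl(\mathcal Y(A[1],-)\to\mathcal Y(C,-)\bigr).$$
Therefore $(h^C)^*=\operatorname{Ker}(P_C\to P_A(1))$, which is a first syzygy of $TF$ by (4). Thus
$$\Psi\bigl(\underline{\operatorname{Hom}}(-,C)\bigr)\cong(h^C)^*[-1]. \tag{8}$$

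**The representation-finite case.** Every object of $\mathcal Y$ is a summand of a finite sum of shifts of $U$. So $M\mapsto\bigoplus_iM_i(U)$ identifies $\operatorname{mod}\mathcal Y$ with the category of finitely presented graded $\Gamma$-modules, and similarly on the opposite side. Evaluation at $U$ identifies $\operatorname{eff}\mathcal A$ with $\operatorname{mod}\underline\Gamma$.

Under these identifications, $T$ becomes $\Gamma\otimes_{\Gamma_0}-$, and $h_U$ and $h^U$ both become $\Gamma_0$. Formula (8) gives
$$\Psi(\underline\Gamma)\cong\operatorname{RHom}_\Gamma(\Gamma_0,\Gamma)[-1].$$

Finally, $D\underline\Gamma$ corresponds to $D\underline{\operatorname{Hom}}(U,-)$, which is $E_{\tau U}$ by the Auslander–Reiten formula [ARS, Chapter IV]. Since $U$ is basic, $U\cong\tau U\oplus I$ with $I$ injective. The module $h_I=P_I$ vanishes in the singularity category, so (7) gives
$$\Psi(D\underline\Gamma)\cong h_{\tau U}\cong h_U=\Gamma_0.$$
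This completes the proof of Theorem A. ∎

**Remark.** The t-structure constructed in [H] is now a consequence of the equivalence. The $E_W$ are injective and cogenerate $\operatorname{eff}\mathcal A$, and
$$\operatorname{Hom}(X,E_W[i])=\operatorname{Hom}(H^{-i}X,E_W)$$
for $X\in\mathrm D^b(\operatorname{eff}\mathcal A)$. By (7), $\Psi$ carries the standard t-structure to
$$\begin{aligned}
t^{\le0}&=\{X\mid\operatorname{Hom}_{\rm sg}(X,h_W[i])=0\text{ for all }W\text{ and all }i<0\},\\
t^{\ge0}&=\{X\mid\operatorname{Hom}_{\rm sg}(X,h_W[i])=0\text{ for all }W\text{ and all }i>0\}.
\end{aligned}$$
This pair is therefore a bounded t-structure with heart equivalent to $\operatorname{eff}\mathcal A$.

## References

[A] M. Auslander, *Coherent functors*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189–231.

[ARS] M. Auslander, I. Reiten, S. O. Smalø, *Representation theory of Artin algebras*, Cambridge University Press, 1995.

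[BHMPT] F. Bauwens, N. Hanihara, R. Marczinzik, M. Plogmann, J. Thomm, *Spherical modules and the Auslander–Gorenstein condition for Auslander–Yoneda algebras*, arXiv:2606.10901.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[B] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

[C] X.-W. Chen, *Relative singularity categories and Gorenstein-projective modules*, Math. Nachr. 284 (2011); arXiv:0709.1762.

[F] P. Freyd, *Representations in abelian categories*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95–120.

[H] N. Hanihara, *Yoneda algebras and their singularity categories*, Proc. Lond. Math. Soc. 124 (2022); arXiv:1902.09441. Numbering refers to the arXiv version.

[H2] N. Hanihara, *Truncation of dg categories and connective resolutions*, arXiv:2610.08218.

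[IO] O. Iyama, S. Oppermann, *Stable categories of higher preprojective algebras*, Adv. Math. 244 (2013).

[K] Y. Kimura, *Singularity categories of derived categories of hereditary algebras are derived categories*, arXiv:1702.04550.

[Y] K. Yamaura, *Realizing stable categories as derived categories*, Adv. Math. 248 (2013); arXiv:1201.5487.
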